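\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\Ext{\operatorname{Ext}}
\newcommand\dist{\operatorname{dist}}
\newcommand\dom{\operatorname{dom}}
\newcommand\Fn{\operatorname{Fn}}
\newcommand\id{\operatorname{id}}
\newcommand\MA{\mathrm{MA}}
\newcommand\Cp{\mathbb{C}_p}
\newcommand\ch{\mathcal{H}}


\begin{document}
\title[Whitehead spaces]
{The Whitehead problem for non-archimedean Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space over a complete non-archimedean field $K$ is a Whitehead space if all its extensions by $K$ split. We ask whether such a space must be
isomorphic to some $c_0(I)$. For spaces of density $\aleph_1$ over $\Cp$, this is independent of ZFC, and the two axioms from Shelah's theorem on abelian
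groups exchange their roles: the answer is negative under $V=L$ and positive under Martin's axiom with $2^{\aleph_0}>\aleph_1$. We also obtain a positive
answer below the number of added reals in Cohen extensions.
\end{abstract}

\maketitle

\section{Introduction}
Whitehead asked whether an abelian group $A$ with $\Ext^1(A,\mathbb Z)=0$ is free. Shelah proved that this is true under $V=L$, while Martin's axiom
with $2^{\aleph_0}>\aleph_1$ gives a counterexample of cardinality $\aleph_1$ (see \cite{S1}, \cite{S2} and \cite{EM}). Banach spaces over a complete
non-archimedean field $K$ have much the same homological algebra as abelian groups. The free objects are the spaces $c_0(I)$, they are projective, every
space is a quotient of one of them and, by a theorem of Gruson \cite{G}, their closed subspaces are free. So there is a Whitehead problem here as well:
is a Banach space $E$ with $\Ext^1(E,K)=0$ free? Over a discretely valued field all Banach spaces are free (see \cite{Se}), and over a spherically
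complete one the hypothesis is empty (see \cite{I}). Thus the problem concerns the remaining fields, above all $\Cp$. Spaces of countable type are free
over any $K$ (see \cite{vR}), so the first case is that of density $\aleph_1$. Mihara has recently carried parts of the set-theoretic study of abelian
groups over to Banach spaces, including the hierarchy of the Reid class \cite{M1} and, for orthonormal bases, the compactness theorems at large cardinals
\cite{M2}. We have not found the Whitehead problem itself treated in the literature.

We show that the problem is undecidable in density $\aleph_1$, with answers opposite to those for groups. Jensen's principle $\diamondsuit^+$, which holds
under $V=L$, yields a space $E$ of density $\aleph_1$ over $\Cp$ which satisfies $\Ext^1(E,\Cp)=0$ and does not even have an infinite-dimensional free
quotient. On the other hand, Martin's axiom implies, over any $K$, that every Banach space topologically spanned by fewer than $2^{\aleph_0}$ vectors
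is free. The positive answer can also hold when non-free spaces of density $\aleph_1$ exist, namely after adding $\aleph_2$ Cohen reals. We do not decide
whether a positive answer in all densities at once is consistent.

The reason for the reversal is that a splitting can always be extended over countably many new vectors, at the price of an arbitrarily small increase
of its norm. Hence no single step of a transfinite filtration is an obstruction, and everything depends on whether the small losses accumulate.
Under $\diamondsuit^+$ we anticipate the splittings and prevent any loss, while destroying pointwise null sequences of functionals in the manner
of Talagrand's construction of a Grothendieck space \cite{T}. Under Martin's axiom we control the losses by finite conditions with a strict bound,
as in the amoeba forcing of \cite{MS}. The idea of testing the Whitehead property on a Cohen generic ext. of the given object is known for groups
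(see \cite{MeS} and \cite{BLS}). We follow \cite{vR} for normed spaces and \cite{K} for set theory.

\section{Whitehead spaces}
Throughout, $K$ is a field which is complete for a non-trivial non-archimedean absolute value. It is \textit{densely valued} if its absolute values are
dense in $[0,\infty)$. All norms are real-valued and ultrametric. A \textit{functional} is a bounded linear map to $K$, and $\|T\|$ is the least $c\geq 0$
such that $\|Tx\|\leq c\|x\|$ for all $x$. The \textit{rank} of a normed space is the least cardinality of a set spanning a dense subspace. If $K$ is
separable and the rank is infinite, it equals the density character.

\begin{defi}\label{def2.1}
A Banach space $E$ is \textit{free} if it is linearly homeomorphic to $c_0(I)$ for some set $I$. It is a \textit{Whitehead space} if every bounded
linear surjection $q:F\to E$ of Banach spaces with one-dimensional kernel has a bounded linear right inverse.
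\end{defi}

The second condition is what we mean by $\Ext^1(E,K)=0$. For $0<t\leq 1$, a family $(e_i)_{i\in I}$ of non-zero vectors is a \textit{$t$-orthogonal basis}
if it spans a dense subspace and
$$
\Big\|\sum\lambda_ie_i\Big\|\geq t\max\|\lambda_ie_i\|
$$
for all finite sums. By rescaling the $e_i$, one sees that a Banach space with such a basis is free.

A linear surjection $q:F\to E$ of normed spaces is a \textit{quotient map} if $\|y\|=\inf\{\|x\| \mid qx=y\}$ for all $y\in E$. A bounded surjection
of Banach spaces becomes a quotient map when $F$ is given the equivalent norm $\max(\|qx\|,\varepsilon\|x\|)$ with $\varepsilon>0$ small enough; this
follows from the open mapping theorem. So it suffices to consider quotient maps in \ref{def2.1}. A \textit{section} over a subspace $U\subseteq E$ is a
linear map $s:U\to F$ with $qs(u)=u$ for all $u\in U$. The next lemma is the standard argument for spaces of countable type.

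\begin{lemma}\label{le2.2}
Let $q:F\to E$ be a quotient map, where $F$ is complete or $E$ is finite-dimensional. Let $U\subseteq U'$ be subspaces of $E$ such that $U'/U$ has at most
countable dimension, and let $1\leq a<b$. Then any section over $U$ of norm $\leq a$ extends to a section over $U'$ of norm $\leq b$.
\end{lemma}
\begin{proof}
Using a sequence $a<a_1<a_2<\dots<b$, we reduce to the case $U'=U\oplus Kz$. If $z$ lies in the closure of $U$, then $E$ is not finite-dimensional.
Thus $F$ is complete and the section extends by continuity. Otherwise, take $\theta>1$ with $a\theta^2\leq b$. After changing $z$ by an element of $U$,
we have $\|z\|\leq\theta\dist(z,U)$. This implies
\begin{equation}\label{eq1}
\max(\|u\|,\|\lambda z\|)\leq\theta\|u+\lambda z\|
\end{equation}
for $u\in U$ and $\lambda\in K$. Sending $z$ to a preimage of norm $\leq\theta\|z\|$, we get an extension of norm $\leq a\theta^2$.
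\end{proof}

\begin{exam}\label{ex2.3}
Free spaces are Whitehead because the unit vectors of $c_0(I)$ can be lifted to a bounded family. If $K$ is spherically complete, then all Banach spaces
are Whitehead by Ingleton's Hahn--Banach theorem \cite{I}. If it is not, then its spherical completion $K^\vee$ carries no non-zero functional
(see \cite{vR}, Chapter 4), and so $K^\vee/K$ is not Whitehead.
\end{exam}

Our examples will be built by adjoining one vector at a time. Put $r_n=1+2^{-n}$. A sequence $(y_n)_{n<\omega}$ in a normed space will be called an
\textit{attaching sequence} if $\|y_{n+1}-y_n\|\leq r_n$ for all $n$.

\begin{lemma}\label{le2.4}
Let $(y_n)$ be an attaching sequence in a normed space $U$. Then
$$
\|u+\lambda z\|=\lim_{n}\max(\|u+\lambda y_n\|,|\lambda|r_n)
$$
defines a norm on $U\oplus Kz$ which extends that of $U$ and has the following properties.
\begin{enumerate}
\item $\dist(z,U)\geq 1$.
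\item If $g$ is a functional on $U$ and $g(y_n)$ is eventually constant, then $g$ extends to $U\oplus Kz$ with the same norm.
\item If $h$ is a functional on a normed space containing $U\oplus Kz$ and $|h(y_n)|>r_n\|h\|$ for some $n$, then $|h(z)|>\|h\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $n$, the maximum is a norm on $U\oplus Kz$ extending that of $U$. These norms decrease with $n$ because
$\|u+\lambda y_{n+1}\|\leq\max(\|u+\lambda y_n\|,|\lambda|r_n)$, and they are bounded below by $|\lambda|$. Hence the limit is a norm satisfying (1).
Moreover, $\|z-y_n\|\leq r_n$.

In (2), let $g(z)$ be the eventual value of $g(y_n)$. For large $n$ we have
$$
|g(u+\lambda z)|=|g(u+\lambda y_n)|\leq\|g|_U\|\,\|u+\lambda y_n\|,
$$
and we pass to the limit. In (3), $|h(z)-h(y_n)|\leq r_n\|h\|<|h(y_n)|$. Thus $|h(z)|=|h(y_n)|>\|h\|$.
\end{proof}

\begin{rem}\label{re2.5}
Any norm on $U\oplus Kz$ has a similar description. If $y_n\in U$ and $\|z-y_n\|\to\dist(z,U)$, then the ultrametric inequality gives
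$$
\|z-y\|=\lim_n\max(\|y_n-y\|,\|z-y_n\|)
$$
for all $y\in U$. So the norm is determined by its restriction to $U$ and by a sequence in $U\times\mathbb R$. Consequently, if $K$ has cardinality
$2^{\aleph_0}$, a vector space of countable dimension carries at most $2^{\aleph_0}$ norms.
\end{rem}

\section{Whitehead spaces without bases}
\begin{defi}\label{def3.1}
A sequence $(h_j)_{j<\omega}$ of functionals on a normed space $U$ is a \textit{JN-sequence} if $h_j(u)\to 0$ for each $u\in U$ and $\inf_j\|h_j\|>0$.
\end{defi}

The name refers to the Josefson--Nissenzweig theorem. Every infinite-dimensional free space has a JN-sequence, given by coordinate functionals.

\begin{lemma}\label{le3.2}
Let $K$ be densely valued and $(h_j)$ a JN-sequence on $U$. Let $Y\subseteq U$ be a closed subspace of finite codimension, $y\in U$ and $n<\omega$.
Then, for every sufficiently large $j$, there is $v\in Y$ such that
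$$
\|v\|\leq r_n\quad\text{and}\quad |h_j(y+v)|>r_{n+1}\|h_j\|.
$$
\end{lemma}
\begin{proof}
Take $\theta>1$ with $\theta^3r_{n+1}<r_n$. By \ref{le2.2}, the quotient map $q:U\to U/Y$ has a section $s$ of norm $\leq\theta$. Then $\pi=\id-sq$ is
a projection onto $Y$ of norm $\leq\theta$. The functionals $h_js$ tend to $0$ pointwise on a finite-dimensional space, hence in norm. Thus, for large $j$,
$$
\|h_jsq\|<\|h_j\|\quad\text{and}\quad|h_j(y)|<\|h_j\|.
$$
For such $j$ we have $\|h_j\pi\|=\|h_j\|$, and so $\|h_j|_Y\|\geq\theta^{-1}\|h_j\|$. Choose $v\in Y$ with $|h_j(v)|>\theta^{-2}\|h_j\|\|v\|$.
Since $K$ is densely valued, we can rescale $v$ so that $\theta^{-1}r_n\leq\|v\|\leq r_n$. Then $|h_j(v)|>r_{n+1}\|h_j\|>|h_j(y)|$, whence
$|h_j(y+v)|=|h_j(v)|$.
\end{proof}

\begin{lemma}\label{le3.3}
Let $K$ be densely valued and $U$ a normed space. Let $\Phi$ be a countable set of functionals on $U$ and $\ch$ a countable set of JN-sequences on $U$.
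Then the norm of $U$ extends to $U\oplus Kz$ in such a way that $\dist(z,U)\geq 1$ and
\begin{enumerate}
\item each $g\in\Phi$ extends to $U\oplus Kz$ with the same norm,
\item if $(h_j)\in\ch$ and each $\bar h_j$ is an extension of $h_j$ to $U\oplus Kz$ with the same norm, then $\bar h_j(z)$ does not tend to $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We apply \ref{le2.4} to a suitable attaching sequence. If $\ch$ is empty, the zero sequence will do. Otherwise, list $\Phi\cup\{0\}$ as $(g_n)_{n<\omega}$
and list $\ch$ as $(h^n)_{n<\omega}$, with each member of $\ch$ occurring infinitely often. Put $y_0=0$. Given $y_n$, we use \ref{le3.2} to find $j(n)\geq n$
and $v_n\in\bigcap_{i\leq n}\ker g_i$ such that $\|v_n\|\leq r_n$ and $y_{n+1}=y_n+v_n$ satisfies
$$
|h^n_{j(n)}(y_{n+1})|>r_{n+1}\|h^n_{j(n)}\|.
$$
The value $g_i(y_n)$ is constant for $n\geq i$, which gives (1) by \ref{le2.4}(2). In the situation of (2), \ref{le2.4}(3) yields
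$|\bar h_j(z)|>\|h_j\|$ for infinitely many $j$, and the norms $\|h_j\|$ are bounded away from $0$.
\end{proof}

The principle $\diamondsuit^+$ follows from $V=L$ and implies $2^{\aleph_0}=\aleph_1$ (see \cite{K}). We will use it in the following form. Given a set $X$
of cardinality $\aleph_1$, there are countable sets $A_\delta$, $\delta<\omega_1$, such that every function $a:\omega_1\to X$ admits a closed unbounded set
$C\subseteq\omega_1$ of limit ordinals with
\begin{equation}\label{eq2}
a|_\delta\in A_\delta\quad\text{and}\quad C\cap\delta\in A_\delta\quad\text{for all }\delta\in C.
\end{equation}
To derive this from the usual form, identify $X$ with $\omega_1$ and code the graph of $a$ by a subset of $\omega_1$. Then intersect the closed unbounded
set obtained for this code with the set of limit ordinals closed under $a$, the coding and the decoding. The part of the latter set below $\delta$ is determined
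by $a|_\delta$.

\begin{theo}\label{th3.4}
Assume $\diamondsuit^+$ and let $K$ be a densely valued field of cardinality $2^{\aleph_0}$. Then there is a Banach space $E$ of rank $\aleph_1$ such that
\begin{enumerate}
\item $E$ has no JN-sequence,
\item for each $b>1$, every quotient map $F\to E$ of Banach spaces with one-dimensional kernel has a section over $E$ of norm $\leq b$.
\end{enumerate}
\end{theo}
\begin{proof}
Let $U$ be the vector space $K^{(\omega_1)}$ with its standard basis $(z_\xi)_{\xi<\omega_1}$, and let $U_\alpha$ be the span of $\{z_\xi\mid\xi<\alpha\}$.
Let $X$ consist of all norms on the spaces $K\oplus U_\alpha$ and of all $\omega$-sequences of linear maps $U_\alpha\to K$, where $\alpha<\omega_1$.
By \ref{re2.5}, $X$ has cardinality $\aleph_1$. Fix sets $A_\delta$ for $X$ as above, a sufficiently large regular cardinal $\chi$ and a well-ordering
$\triangleleft$ of $H(\chi)$.

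By recursion, we will define compatible norms on the spaces $U_\delta$, taking unions at limit ordinals. As soon as $U_\delta$ is normed, we choose a countable
elementary submodel $M_\delta$ of $(H(\chi),\in,\triangleleft)$ which has among its elements the valued field $K$, the ordinal $\delta$, the normed space
$U_\delta$ and all members of $A_\delta$. Along with the norms, we define for each functional $g\in M_\alpha$ on $U_\alpha$ compatible extensions $g^\delta$
to $U_\delta$, $\delta\geq\alpha$, with $g^\alpha=g$ and $\|g^\delta\|=\|g\|$. Again, we take unions at limit ordinals.

To pass from $\delta$ to $\delta+1$, we apply \ref{le3.3} to $U_\delta$. The set $\Phi$ consists of all $g^\delta$, where $\alpha\leq\delta$ and
$g\in M_\alpha$ is a functional on $U_\alpha$. The set $\ch$ consists of all JN-sequences on $U_\delta$ belonging to $M_\delta$. Both sets are countable.
We obtain the norm on $U_{\delta+1}=U_\delta\oplus Kz_\delta$ and the extensions $g^{\delta+1}$.

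Let $E$ be the completion of $U$. Every countable subset of $E$ lies in the closure of some $U_\delta$, while $\dist(z_\delta,U_\delta)\geq 1$. Thus $E$ has
rank $\aleph_1$. The construction ensures that
\begin{itemize}
\item[$(*)$] every functional on $U_\gamma$ which belongs to $M_\gamma$ extends to $U$ with the same norm.
\end{itemize}

Suppose that $(h_j)$ is a JN-sequence on $E$. There is $\alpha<\omega_1$ such that $\|h_j|_{U_\alpha}\|=\|h_j\|$ for all $j$. Apply \eqref{eq2} to
$a(\xi)=(h_j|_{U_\xi})_{j<\omega}$ and take $\delta\geq\alpha$ in $C$. Since $\delta$ is a limit ordinal, the JN-sequence $(h_j|_{U_\delta})$ is definable
from $a|_\delta$ and so belongs to $M_\delta$. By \ref{le3.3}(2), $h_j(z_\delta)$ does not tend to $0$. This contradiction proves (1).

Now let $q:F\to E$ be as in (2). We can assume that $b$ is rational, and we fix a rational number $b_0$ with $1<b_0<b$. Identify the vector space $q^{-1}(U)$
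with $K\oplus U$ so that $q$ becomes the projection, and let $N_\xi$ be the restriction of the norm of $F$ to $K\oplus U_\xi$. Apply \eqref{eq2} to
$a(\xi)=N_\xi$. We get a closed unbounded set $C$ such that
$$
N_\delta\in M_\delta\quad\text{and}\quad C\cap\delta\in M_\delta
$$
for each $\delta\in C$. By recursion on $\delta\in C$, let $s_\delta:U_\delta\to K\oplus U_\delta$ be the $\triangleleft$-least section of norm $\leq b$
which extends all $s_\gamma$ with $\gamma\in C\cap\delta$. We have to check that such a section exists at each stage. For the least element of $C$ this
follows from \ref{le2.2}, and at a limit point of $C$ we can take the union of the earlier sections.

Let $\delta$ be the successor of $\gamma$ in $C$. Up to and including the stage $\gamma$, the recursion only uses $\triangleleft$ and the parameters
$K$, $b$, $\gamma$, $C\cap\gamma$, $N_\gamma$ and the normed space $U_\gamma$. These parameters belong to $M_\gamma$, and therefore $s_\gamma\in M_\gamma$.
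By \ref{le2.2}, there is a section $t:U_\gamma\to K\oplus U_\gamma$ of norm $\leq b_0$, and by elementarity we can take $t\in M_\gamma$. Then
$$
s_\gamma(u)=t(u)+(g(u),0)
$$
for a functional $g\in M_\gamma$ on $U_\gamma$, and the map $u\mapsto(g(u),0)$ has norm $\leq b$. Using \ref{le2.2}, we extend $t$ to a section $\bar t$
over $U_\delta$ of norm $\leq b$. Using $(*)$, we extend $g$ to a functional $\bar g$ on $U_\delta$ of the same norm. By the ultrametric inequality,
$$
u\mapsto\bar t(u)+(\bar g(u),0)
$$
is a section over $U_\delta$ of norm $\leq b$, and it extends $s_\gamma$.

Thus the recursion runs through $C$. The union of the $s_\delta$ is a section over $U$ of norm $\leq b$, and it extends to $E$ by continuity.
\end{proof}

\begin{coro}\label{cor3.5}
Assume $V=L$. Over $\Cp$ there is a Whitehead space of rank $\aleph_1$ which has no infinite-dimensional free quotient. In particular, it is not free.
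\end{coro}
\begin{proof}
The field $\Cp$ is densely valued and has cardinality $2^{\aleph_0}$. Let $E$ be the space from \ref{th3.4}. An infinite-dimensional free quotient would
give a bounded surjection $E\to c_0(\omega)$. By the open mapping theorem, its coordinates would form a JN-sequence.
\end{proof}

\section{Bases under Martin's axiom}
In this section $K$ is arbitrary. We fix a Banach space $E$ of rank $\leq\kappa$, where $\kappa$ is infinite. Well-order a set of at most $\kappa$ vectors
with dense span, and discard those lying in the closed span of their predecessors. What remains is a family $(z_\xi)_{\xi<\mu}$ with dense span, indexed by
an ordinal $\mu$ of cardinality $\leq\kappa$, such that
$$
d_\xi=\dist(z_\xi,U_\xi)>0,
$$
where $U_\xi$ is the span of $\{z_\eta\mid\eta<\xi\}$. Choose vectors $w_{\xi,k}\in z_\xi+U_\xi$, $k<\omega$, such that the numbers
$$
\rho_{\xi,k}=\|w_{\xi,k}\|/d_\xi\geq 1
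$$
tend to $1$ as $k\to\infty$. We will obtain a basis by selecting one of these vectors for each $\xi$. For a finite $S\subseteq\mu$, let $U(S)$ be the span
of $\{z_\xi\mid\xi\in S\}$.

\begin{defi}\label{def4.1}
A \textit{selection} is a function $n:S\to\omega$ on a finite set $S\subseteq\mu$ such that $w_{\xi,n(\xi)}\in U(S)$ for each $\xi\in S$. Its \textit{error} is
$$
\rho(n)=\prod_{\xi\in S}\rho_{\xi,n(\xi)}.
$$
\end{defi}

Given a selection $n$ with domain $S$, the vectors $w_{\xi,n(\xi)}$ form a basis of $U(S)$, because they arise from the $z_\xi$ by a unitriangular
substitution. So we get a norm on $U(S)$ by putting
$$
\Big|\sum_{\xi\in S}\lambda_\xi w_{\xi,n(\xi)}\Big|_n=\max_{\xi\in S}\|\lambda_\xi w_{\xi,n(\xi)}\|.
$$
If $n\subseteq n'$ are selections, then $|\cdot|_{n'}$ extends $|\cdot|_n$. If two selections agree on the intersection of their domains, then their union
is a selection.

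\begin{lemma}\label{le4.2}
\textup{(1)} For any selection $n$ and any $x\in U(\dom n)$, we have $\|x\|\leq|x|_n\leq\rho(n)\|x\|$.

\textup{(2)} For any finite $S\subseteq\mu$ and any $\theta>1$, there is a selection $m$ with $S\subseteq\dom m$ and $\rho(m)<\theta$.
\end{lemma}
\begin{proof}
(1) The first inequality is the ultrametric one. Let $\xi$ be the greatest index occurring in the expansion of $x$, and write $x=u+\lambda w_{\xi,n(\xi)}$
with $u\in U_\xi$. As in \eqref{eq1}, both summands have norm $\leq\rho_{\xi,n(\xi)}\|x\|$. We repeat this with $u$, and so on. Each index is used at
most once, which gives the second inequality.

(2) We enlarge $S$ in steps $i=1,2,\dots$. At step $i$, let $\xi$ be the greatest element of the current set at which $m$ is not yet defined. Choose $m(\xi)$
with $\rho_{\xi,m(\xi)}<\theta^{2^{-i}}$, and add to the set the finitely many $\eta<\xi$ such that $z_\eta$ occurs in $w_{\xi,m(\xi)}$. The ordinals $\xi$
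strictly decrease, so the process stops.
\end{proof}

Fix $b>1$. Let $P_b$ be the set of selections $n$ for which there are a selection $m$ with the same domain and a rational number $c\geq 1$ such that
$$
|\cdot|_n\leq c\,|\cdot|_m\quad\text{and}\quad c\,\rho(m)^2<b.
$$
We say that $(m,c)$ is a \textit{witness} for $n$. The set $P_b$ contains the empty selection, and we order it by reverse inclusion. By \ref{le4.2}(1),
\begin{equation}\label{eq3}
|x|_n\leq b\|x\|\quad\text{for }n\in P_b\text{ and }x\in U(\dom n).
\end{equation}
No bound is imposed on the error of $n$ itself. Only the error of the witness has to be small, and the next lemma shows that it can be reduced again
after it has grown.

\begin{lemma}\label{le4.3}
Let $n$ and $m$ be selections with domain $S$, and let $c\geq 1$ satisfy $|\cdot|_n\leq c\,|\cdot|_m$ and $c\,\rho(m)<b$. Then $n$ has extensions in $P_b$
whose domain contains any prescribed finite subset of $\mu$.
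\end{lemma}
\begin{proof}
Take $\theta>1$ such that $c'=c\,\rho(m)\theta$ is rational and $c'\theta^2<b$. By \ref{le4.2}(2), there is a selection $m'$ with $\rho(m')<\theta$ whose
domain $S'$ contains $S$ and the prescribed set. Let $l$ be the restriction of $m'$ to $S'\setminus S$. Then $n'=n\cup l$ and $m\cup l$ are selections with
domain $S'$, and $\rho(m\cup l)\leq\rho(m)\theta$.

We have $U(S')=U(S)\oplus W$, where $W$ is spanned by the vectors $w_{\xi,l(\xi)}$. The norms $|\cdot|_{n'}$ and $|\cdot|_{m\cup l}$ are both maximum norms for
this decomposition, and they agree on $W$. Together with \ref{le4.2}(1), this gives
$$
|x|_{n'}\leq c\,|x|_{m\cup l}\leq c'\|x\|\leq c'|x|_{m'}
$$
for $x\in U(S')$. Since $c'\rho(m')^2<b$, the pair $(m',c')$ is a witness for $n'$.
\end{proof}

\begin{lemma}\label{le4.4}
$P_b$ satisfies the countable chain condition.
\end{lemma}
\begin{proof}
Consider uncountably many elements of $P_b$, each with a chosen witness. We can assume that $c$ is the same for all of them. A pair $(n,m)$ is a finite partial
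function from $\mu$ to $\omega\times\omega$. By the $\Delta$-system lemma, two of our elements $n_1,n_2$, with witnesses $(m_1,c)$ and $(m_2,c)$, are such that
both $n=n_1\cup n_2$ and $m=m_1\cup m_2$ are functions. Hence $n$ and $m$ are selections.

Let $\xi\in\dom m_i$ and $w=w_{\xi,m(\xi)}$. Then $w\in U(\dom m_i)$, and so
$$
|w|_n=|w|_{n_i}\leq c\,|w|_{m_i}=c\|w\|.
$$
These vectors $w$ form the basis defining $|\cdot|_m$. Therefore $|\cdot|_n\leq c\,|\cdot|_m$ by the ultrametric inequality. Moreover,
$$
c\,\rho(m)\leq c\,\rho(m_1)\rho(m_2)\leq\max_{i=1,2}c\,\rho(m_i)^2<b.
$$
By \ref{le4.3}, $n$ has an extension in $P_b$. Thus $n_1$ and $n_2$ are compatible.
\end{proof}

Recall that $\MA(\kappa)$ provides a filter meeting any $\kappa$ given dense subsets of a partial order with the countable chain condition. Martin's axiom
asserts $\MA(\kappa)$ for all $\kappa<2^{\aleph_0}$.

\begin{theo}\label{th4.5}
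Assume $\MA(\kappa)$. Then every Banach space of rank $\leq\kappa$ has a $t$-orthogonal basis for each $0<t<1$. In particular, it is free.
\end{theo}
\begin{proof}
Put $b=1/t$. By \ref{le4.3}, the set $\{n\in P_b\mid\xi\in\dom n\}$ is dense for each $\xi<\mu$. By \ref{le4.4}, there is a filter meeting all these sets.
Its union is a function $f:\mu\to\omega$, and every finite part of $f$ is contained in a member of the filter. Hence the vectors $w_{\xi,f(\xi)}$ have the same
span as the $z_\xi$, and \eqref{eq3} says that they form a $t$-orthogonal basis.
\end{proof}

\begin{coro}\label{cor4.6}
If ZFC is consistent, then it neither proves nor refutes that every Whitehead space of rank $\aleph_1$ over $\Cp$ is free.
\end{coro}
\begin{proof}
Both $V=L$ and $\MA(\aleph_1)$ are consistent relative to ZFC (see \cite{K}). We apply \ref{cor3.5} and \ref{th4.5}.
\end{proof}

The same holds, by \ref{th3.4}, over any densely valued field of cardinality $2^{\aleph_0}$ in the sense that $\diamondsuit^+$ gives a counterexample and
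$\MA(\aleph_1)$ excludes one.

\begin{rem}\label{re4.7}
Lemmas \ref{le4.3} and \ref{le4.4} are theorems of ZFC with no restriction on the rank. So any Banach space acquires a $t$-orthogonal basis in a forcing
extension with the countable chain condition, once the field and the space are completed there. In contrast, a non-free $\aleph_1$-free abelian group of
cardinality $\aleph_1$ remains non-free in such extensions, because its non-freeness is witnessed by a stationary set (see \cite{EM}). This is the set on
which Shelah's argument under $V=L$ operates.
\end{rem}

\section{Whitehead spaces in Cohen extensions}
The positive answer in \ref{th4.5} makes no use of the Whitehead property. We now turn to a model in which this property singles out the free spaces among
those of small rank. We need Gruson's theorem \cite{G} that every closed subspace of $c_0(I)$ is free. As usual, $\Fn(\kappa,2)$ is the forcing by finite
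partial functions from $\kappa$ to $\{0,1\}$, which adds $\kappa$ Cohen reals.

\begin{theo}\label{th5.1}
Let $\kappa$ be an uncountable cardinal and let $G$ be generic for $\Fn(\kappa,2)$. In $V[G]$, every Whitehead space of rank $<\kappa$ over a separable field $K$
is free.
\end{theo}
\begin{proof}
Let $E$ be such a space. Choose a countable dense subfield $K_0$ of $K$ and a dense $K_0$-subspace $E_0$ of $E$ of cardinality $\leq\lambda$, where
$\aleph_0\leq\lambda<\kappa$. Up to isomorphism, the valued field $K_0$ and the normed space $E_0$ are coded by a subset of $\lambda$. By the countable chain
condition, we can therefore assume that they belong to $M=V[G\cap\Fn(S,2)]$ for some $S\subseteq\kappa$ in $V$ with $|S|\leq\lambda$. Then $V[G]=M[H]$,
where $H:\kappa\setminus S\to\{0,1\}$ is Cohen generic over $M$.

In $M$, the completion of $E_0$ is a quotient of some $c_0(I)$ with $|I|\leq\lambda$. By Gruson's theorem, the kernel is isomorphic to some $c_0(J)$. It has density
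$\leq\lambda$, so we can take $J\subseteq\kappa\setminus S$. Completion preserves a short exact sequence of normed groups in which the first map is a topological
embedding and the second is open. Thus we get an exact sequence of Banach spaces over $K$
$$
0\longrightarrow c_0(J)\xrightarrow{\ u\ }c_0(I)\longrightarrow E\longrightarrow 0
$$
in $M[H]$, where $u$ is the continuous extension of a map from $M$.

Since $E$ is Whitehead, every functional $\varphi$ on $c_0(J)$ extends along $u$. Indeed, the pushout of the sequence along $\varphi$ is an extension of $E$ by $K$,
and so it splits. In particular, there is a functional $f$ on $c_0(I)$ with $f(ue_j)=H(j)$ for all $j\in J$, where $e_j$ denotes the $j$th unit vector.
Choose a name $\dot f\in M$ for $f$, an integer $B$ and a condition $p\subseteq H$ forcing that $\dot f$ is a functional on $c_0(I)$ of norm $\leq B$ with
$\dot f(ue_j)=\dot H(j)$ for all $j\in J$.

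For $j\in J\setminus\dom p$, let $H_j$ be obtained from $H$ by changing its value at $j$. Then $H_j$ is generic over $M$, it extends $p$, and $M[H_j]=M[H]$.
Let $f_j$ be the interpretation of $\dot f$ by $H_j$, and put
$$
g_j=(1-2H(j))(f_j-f).
$$
Then $\|g_j\|\leq B$, and $g_ju$ is the $j$th coordinate functional on $c_0(J)$. For the finitely many $j\in J\cap\dom p$, let $g_j$ be any functional with the
latter property. The family $(g_j)_{j\in J}$ is bounded and belongs to $M[H]$.

Let $i\in I$ and let $\varepsilon>0$ be rational. There are $a\in K_0$ and a condition $p'$ with $p\subseteq p'\subseteq H$ which forces
$|\dot f(e_i)-a|<\varepsilon$. If $j\in J\setminus\dom p'$, then $p'\subseteq H_j$, and so $|g_j(e_i)|<\varepsilon$. Hence $(g_j(e_i))_{j\in J}\in c_0(J)$.
It follows that $x\mapsto(g_j(x))_{j\in J}$ is a bounded map $c_0(I)\to c_0(J)$, and it is left inverse to $u$. The space $E$ is isomorphic to its kernel,
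which is free by Gruson's theorem.
\end{proof}

After adding $\kappa\geq\aleph_2$ Cohen reals, any $\aleph_1$ of them form a non-meagre set. By the following example, non-free spaces of rank $\aleph_1$ over $\Cp$
then exist.

\begin{exam}\label{ex5.2}
Let $K$ be separable and densely valued, and assume that there is a non-meagre subset of $\omega^\omega$ of cardinality $\aleph_1$. We will construct a Banach
space of rank $\aleph_1$ without JN-sequences.

Let $U$, $U_\alpha$ and $z_\alpha$ be as in the proof of \ref{th3.4}. Again, we define the norm by recursion, obtaining $U_{\delta+1}$ from an attaching sequence
in $U_\delta$. When $U_\alpha\neq 0$ has been normed, choose a countable dense set $D_\alpha\subseteq U_\alpha$. The product of discrete spaces
$$
T_\alpha=\prod_{n<\omega}\{v\in D_\alpha\mid\|v\|\leq r_n\}
$$
is homeomorphic to $\omega^\omega$, so it has a non-meagre subset $S_\alpha$ of cardinality $\aleph_1$. Each $(v_n)\in T_\alpha$ gives the attaching sequence
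$y_n=v_0+\dots+v_{n-1}$. By the usual bookkeeping, we arrange that each member of each $S_\alpha$ is used at some stage $\delta\geq\alpha$. The completion $E$
of $U$ has rank $\aleph_1$.

Suppose that $(h_j)$ is a JN-sequence on $E$, and take $\alpha$ with $\|h_j|_{U_\alpha}\|=\|h_j\|$ for all $j$. Let $O_k\subseteq T_\alpha$ consist of the
sequences such that $|h_j(y_n)|>r_n\|h_j\|$ for some $n$ and some $j\geq k$. This set is open. It is dense by \ref{le3.2} with $Y=U_\alpha$, because the two
conditions on $v$ there define an open subset of $U_\alpha$. Hence some member of $S_\alpha$ lies in all $O_k$. If it was used at stage $\delta$, then
\ref{le2.4}(3) gives $|h_j(z_\delta)|>\|h_j\|$ for infinitely many $j$, a contradiction.
\end{exam}

It remains open whether it is consistent that Whitehead spaces of every rank over $\Cp$ are free. By \ref{cor3.5}, this statement is not provable in ZFC.
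By \ref{th4.5}, any counterexample to it has rank at least $2^{\aleph_0}$ in models of Martin's axiom.

\begin{thebibliography}{MeS}
\bibitem[BLS]{BLS} J. Bergfalk, C. Lambie-Hanson and J. \v{S}aroch, \textit{Whitehead's problem and condensed mathematics}, arXiv:2312.09122.

\bibitem[EM]{EM} P. C. Eklof and A. H. Mekler, \textit{Almost Free Modules: Set-theoretic Methods}, revised edition, North-Holland 2002.

\bibitem[G]{G} L. Gruson, \textit{Th\'eorie de Fredholm $p$-adique}, Bull. Soc. Math. France 94 (1966), 67--95.

\bibitem[I]{I} A. W. Ingleton, \textit{The Hahn--Banach theorem for non-Archimedean-valued fields}, Proc. Cambridge Philos. Soc. 48 (1952), 41--45.

\bibitem[K]{K} K. Kunen, \textit{Set Theory: An Introduction to Independence Proofs}, North-Holland 1980.

\bibitem[MS]{MS} D. A. Martin and R. M. Solovay, \textit{Internal Cohen extensions}, Ann. Math. Logic 2 (1970), 143--178.

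\bibitem[MeS]{MeS} A. H. Mekler and S. Shelah, \textit{Every coseparable group may be free}, Israel J. Math. 81 (1993), 161--178.

\bibitem[M1]{M1} T. Mihara, \textit{Structural hierarchy of Reid class of non-Archimedean Banach spaces}, arXiv:2604.05330.

\bibitem[M2]{M2} T. Mihara, \textit{Almost free non-Archimedean Banach spaces and relation to large cardinals}, arXiv:2604.10526.

\bibitem[vR]{vR} A. C. M. van Rooij, \textit{Non-Archimedean Functional Analysis}, Marcel Dekker 1978.

\bibitem[Se]{Se} J.-P. Serre, \textit{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES 12 (1962), 69--85.

\bibitem[S1]{S1} S. Shelah, \textit{Infinite abelian groups, Whitehead problem and some constructions}, Israel J. Math. 18 (1974), 243--256.

\bibitem[S2]{S2} S. Shelah, \textit{A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals}, Israel J. Math. 21 (1975), 319--349.

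\bibitem[T]{T} M. Talagrand, \textit{Un nouveau $C(K)$ qui poss\`ede la propri\'et\'e de Grothendieck}, Israel J. Math. 37 (1980), 181--191.
\end{thebibliography}

\end{document}
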